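\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\bR}{\mathbb R}
\newcommand{\ARL}{\mathrm{ARL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{DISTRIBUTION-FREE SEQUENTIAL DETECTION\\ OF STRUCTURED CHANGES IN MULTI-STREAM DATA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $N$ data streams are monitored for an upward shift in their means, the pattern of shifts belonging to an arbitrary given class.
Optimal stopping rules for sparse patterns make essential use of independent streams and an exactly known noise distribution.
We show how little these assumptions are worth.
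The noise is assumed only to be a sub-Gaussian martingale difference sequence, with unknown distribution and unknown dependence across streams and over time.
For every class the optimal detection delay is then, to first order, at least the Gaussian second moment bound and at most twice this bound, plus an iterated logarithm $\log^* N$.
The factor 2 is attained, and for large equal shifts it gives the exact asymptotic delay, whatever the family of affected sets.
The iterated logarithm is also necessary.
There is a class that is detected immediately in Gaussian noise, and whose optimal distribution-free delay is $\log^* N+O(1)$.
Analogous bounds, with larger constants, hold for shifts of unknown signs.
\end{abstract}

\section{Introduction}

Suppose that $N$ sensors each report one observation per time unit.
At an unknown time $\nu$ the vector of their means moves from $0$ to an unknown element of a class $\Theta$.
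The class records what is known about the change, for example that it affects a few sensors, a connected region, or a block of an array.
We want to raise an alarm soon after $\nu$, subject to an average run length of at least $\gamma$ when there is no change.

Mei \cite{Mei10} and Xie and Siegmund \cite{XS13} propose stopping rules for a change in an unknown subset of the streams.
Chan \cite{Cha17} determines the optimal delay for this problem as $N\to\infty$.
He finds three domains, in which the delay is one, logarithmic in $N$ and polynomial in $N$, the second being governed by the sparse mixture boundary of Ingster and of Donoho and Jin \cite{DJ04}.
Gong, Kipnis and Xie \cite{GKX24} study a rule based on higher criticism, and Chen, Wang and Samworth \cite{CWS22} treat shifts of unknown size and sparsity.

The sharp results in this line of work concern independent normal streams.
The assumption is used in an essential way.
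In much of the logarithmic domain the optimal rules detect an excess of high-scoring streams that is a vanishing fraction of the number expected by chance, so that this number has to be known almost exactly.
Non-Gaussian noise has been considered for sparse changes, see \cite[Section 3.4]{CWS24} for online inference and Li, Chen, Wang and Yu \cite{LCWY23} for fixed-sample testing.

General classes have been studied in fixed-sample Gaussian testing.
Addario-Berry, Broutin, Devroye and Lugosi \cite{ABDL10} obtain lower bounds from the overlap of two random patterns, by the second moment method of Ingster \cite{IS03}.
Abdalla, Paouris and Vershynin \cite{APV26} show that such bounds have the correct order under regularity conditions.
Zheng and Wang \cite{ZW26} remove these conditions, losing a factor 2 in amplitude, that is a factor 4 in sample size.
Their proof uses the Gaussian reverse H\"older inequality, and their test is a Gaussian likelihood ratio.

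In this paper the class is general and the noise distribution is unknown as well.
We show that for every class of upward shifts, giving up normality, independence and knowledge of the noise distribution costs asymptotically at most a factor 2 in the delay and an additive iterated logarithm, and that both costs are unavoidable.
In Section 2 we give the lower bounds.
In Section 3 we give the upper bound, and deduce that every Gaussian stopping rule can be made distribution-free at this price, for all post-change means simultaneously.
In Section 4 we apply the results to the three domains of \cite{Cha17}.
In Section 5 we consider shifts of unknown signs.
Theorems \ref{thm1}--\ref{thm4} are proved in Sections 6--9.

\section{Detection delay lower bounds}

Let $X_t=\theta\,{\bf I}_{\{t\ge\nu\}}+\xi_t\in\bR^N$ for $t\ge1$.
The shift $\theta$ lies in a nonempty compact set $\Theta$ not containing $0$, and $R=\max_{\theta\in\Theta}|\theta|$, where $|\cdot|$ is the Euclidean norm.
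We call a finite or infinite noise sequence \emph{admissible} if
\begin{equation}\label{noise}
E\big(e^{\ip{u}{\xi_t}}\,\big|\,\xi_1,\ldots,\xi_{t-1}\big)\le e^{|u|^2/2}\quad\mbox{for all } u\in\bR^N \mbox{ and all } t.
\end{equation}
Independent N(0,1) streams are admissible.
So are centered independent streams with values in $[-1,1]$, and conditionally normal vectors whose covariance matrices depend on the past and have eigenvalues at most 1.
Nothing beyond (\ref{noise}) is assumed about the distribution or the dependence.

Let $E_\nu$ denote expectation when the change occurs at $\nu$, with $\nu=\infty$ for no change.
For a possibly randomized stopping rule $T$, define, following Pollak \cite{Pol85},
$$\ARL(T)=\inf_\xi E_\infty T,\qquad D(T,\theta)=\sup_\xi\sup_{1\le\nu<\infty}E_\nu(T-\nu+1\,|\,T\ge\nu),$$
where $\xi$ ranges over all admissible noise distributions.
For $\gamma>1$ the optimal delay is
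$$D^*(\gamma)=\inf\Big\{\sup_{\theta\in\Theta}D(T,\theta):\ARL(T)\ge\gamma\Big\}.$$
We write $\ARL^G(T)$, $D^G(T,\theta)$ and $D^G(\gamma)$ for the same quantities when the noise is known to be i.i.d.\ N$(0,I)$.
Clearly $D^G(\gamma)\le D^*(\gamma)$.

Our bounds are expressed through the overlap function
\begin{equation}\label{Lambda}
\Lambda(s)=\min_\pi\ \log\iint e^{s\ip{\theta}{\theta'}}\,\pi(d\theta)\,\pi(d\theta'),\qquad s\ge0,
\end{equation}
the minimum being over probability measures on $\Theta$.
It is continuous, with $\Lambda(s)\le sR^2$.
It is positive for $s>0$, because under $\pi\otimes\pi$ all moments of $\ip{\theta}{\theta'}$ are nonnegative and the second is positive.
By Jensen's inequality,
\begin{equation}\label{super}
\Lambda(as)\ge a\Lambda(s)\quad\mbox{for } a\ge1.
\end{equation}
Hence there is a unique $s_\gamma>0$ such that
$$\Lambda(s_\gamma)=\log\gamma.$$
The double integral in (\ref{Lambda}) is convex in $\pi$.
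If $\Theta$ is an orbit of a group of permutations of the streams, the uniform distribution is therefore a minimizer.

\begin{thm}\label{thm1}
Let $0<\epsilon<1$.

{\rm (a)} For every $\Theta$,
$$D^*(\gamma)\ge D^G(\gamma)\ge(1-\epsilon)s_\gamma\big[1-(s_\gamma\gamma^{-\epsilon})^{1/2}\big].$$

{\rm (b)} If $\Theta\subset\{0,\mu\}^N$ and $c(\mu)=\mu^2/\log(1+e^{\mu^2/2})$, then
$$D^*(\gamma)\ge(1-\epsilon)c(\mu)s_\gamma\big[1-(2s_\gamma\gamma^{-\epsilon})^{1/2}\big].$$
\end{thm}

Part (a) is the usual second moment bound in sequential form.
Part (b) comes from a two-point noise distribution.
The constant $c(\mu)$ tends quickly to 2, for example $c(2)>1.88$ and $c(3)>1.99$.

\section{Optimal detection in unknown noise}

Let $e_0=1$ and $e_{i+1}=\exp(e_i)$.
The iterated logarithm $\log^*z$ is the least $i\ge0$ with $z\le e_i$.
It is at most 4 for all $z\le10^{10^6}$.
We consider window-limited stopping rules
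\begin{equation}\label{TW}
T_W=\inf\{t\ge k:\ W(X_{t-k+1},\ldots,X_t)\ge2\gamma\}.
\end{equation}

\begin{thm}\label{thm2}
Let $\Theta\subset[0,\infty)^N$, $0<\epsilon\le1$ and $\gamma^{\epsilon^2}>4$.
Define
\begin{equation}\label{rec}
x_0=2(1+\epsilon)^2s_\gamma,\qquad x_{i+1}=x_ie^{-1/x_i},
\end{equation}
and let $k$ be the first index with $x_k\le R^{-2}$.
Then
$$1\le k\le x_0+\log^+x_0+\log^*R^2.$$
There is a positive statistic $W$ of $k$ observations such that, for every admissible noise, $EW\le1$ when the mean is $0$, and $P\{W<2\gamma\}\le4\gamma^{-\epsilon^2}$ when the mean is any $\theta\in\Theta$.
The rule {\rm(\ref{TW})} satisfies
$$\ARL(T_W)\ge\gamma,\qquad \sup_{\theta\in\Theta}D(T_W,\theta)\le\frac{k}{1-4\gamma^{-\epsilon^2}}.$$
\end{thm}

Let $\gamma\to\infty$, with $N$ and $\Theta\subset[0,\infty)^N$ varying in any way such that $\log^+s_\gamma=o(\log\gamma)$.
Taking $\epsilon\to0$ slowly in Theorems \ref{thm1} and \ref{thm2} gives
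\begin{equation}\label{main}
[1-o(1)]\,s_\gamma\ \le\ D^G(\gamma)\ \le\ D^*(\gamma)\ \le\ [1+o(1)]\big[2s_\gamma+\log^+(2s_\gamma)+\log^*R^2\big].
\end{equation}
When the individual shifts are bounded, $\log^*R^2\le\log^*N+O(1)$.
If $\Theta\subset\{0,\mu\}^N$ with $\mu\to\infty$, and $s_\gamma/\log^*R^2\to\infty$, then Theorem \ref{thm1}(b) closes the gap:
$$D^*(\gamma)\sim2s_\gamma.$$
This formula holds whatever the family of sets of streams that may be affected.

The class does not have to be specified in advance.
Any adaptive properties that a rule has in Gaussian noise carry over to unknown noise.

\begin{cor}\label{cor}
Let $\gamma\to\infty$, with $N$ and $R$ arbitrary, and let $J=\gamma^{o(1)}$ be a positive integer.
For every $T$ with $\ARL^G(T)\ge\gamma$ there is a rule $T'$ with $\ARL(T')\ge\gamma$ such that
$$D(T',\theta)\le[1+o(1)]\big[2j+\log(2j)+\log^*R^2\big],\qquad j=\lceil D^G(T,\theta)\rceil,$$
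uniformly over all $\theta\in[0,\infty)^N$ with $|\theta|\le R$ and $j\le J$.
\end{cor}

One might expect the iterated logarithm to be an artifact of the proof.
It is not, and its coefficient 1 is also sharp.

\begin{thm}\label{thm3}
For all large $N$ and all $\gamma$ with $N\le\gamma\le\exp(N/\log N)$, there is a class $\Theta\subset\{0,2^{-1/2}\}^N$ such that
$$D^G(\gamma)\le1+5\gamma^{-1/9}\qquad\mbox{and}\qquad\log^*N-6\le D^*(\gamma)\le\log^*N+1.$$
\end{thm}

{\sc Remarks}.
1. The proof of Theorem \ref{thm2} uses (\ref{noise}) only at vectors $\pm u$ with $0\le u_n\le\max_{\theta\in\Theta}\theta_n$.
It therefore covers noise with exponential tails, provided that (\ref{noise}) holds in this range.
The delay bound holds conditionally on the pre-change data, and so also under the criterion of Lorden \cite{Lor71}.

2. The statistic $W$ is a nonnegative variable of mean at most one under a composite null, of the kind used for change detection by Shin, Ramdas and Rinaldo \cite{SRR24}.
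We obtain it from a separation argument, and make no claim that it can be computed efficiently for a general class.

\medskip
The recursion (\ref{rec}) has the following explanation.
The inequality $\Lambda(s)\ge\log\gamma$ is certified by a power series in $\theta$ that is large on $\Theta$ and has unit norm, in a norm indexed by $s$.
To pass from $s$ to $s'<s$ we must shrink a monomial of degree $j$ by $(s'/s)^{j/2}$, at a cost of $j\log(s/s')$ in the logarithm of its square.
However each monomial also points to a part of $\Theta$, and so provides a prediction $u$ of $\theta$.
For the best series $|u|^2$ is on average $j/s$.
Multiplying the squared monomial by $\exp(\ip{u}{X_t}-|u|^2/2)$ is legitimate under every admissible noise, and earns $j/(2s)$.

Cost and gain are both proportional to the degree, and they balance at $s'=se^{-1/(2s)}$.
While $s$ is large, an observation lowers it by about $\frac12$, which explains the factor 2.
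Once $s$ is small, an observation exponentiates $1/s$, which explains $\log^*$.
When $s$ falls below $R^{-2}$, the series can be large on $\Theta$ only if its norm is large, and the norm is a function of the data alone.
Using earlier observations to decide where to test next is familiar from distilled sensing \cite{HCN11}.

\section{The three detection domains}

Let $\Theta$ consist of the vectors in $\{0,\mu\}^N$ with at least $m$ nonzero entries.
If $\log\gamma\le0.8m$, then
\begin{equation}\label{sparse}
\log\Big(1+\frac{N\log\gamma}{m^2}\Big)\le\mu^2s_\gamma\le\log\Big(1+\frac{2.5N\log\gamma}{m^2}\Big).
\end{equation}
Following \cite{Cha17}, fix $\mu$ and let $m\sim N^{1-\beta}$ and $\log\gamma\sim N^\zeta$, with $0<\beta,\zeta<1$.
We verify (\ref{sparse}) and the following statements in the Appendix.
\begin{enumerate}
\item[(i)] If $\beta<\frac{1-\zeta}2$, then $D^*(\gamma)\to1$.
\item[(ii)] If $\frac{1-\zeta}2<\beta<1-\zeta$, then $s_\gamma\sim\mu^{-2}(2\beta+\zeta-1)\log N$ and
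$$\max\{1,c(\mu)\}-o(1)\le D^*(\gamma)/s_\gamma\le2+o(1).$$
If moreover $\beta<\frac{3(1-\zeta)}4$, then $D^G(\gamma)\sim s_\gamma$, in agreement with \cite{Cha17}.
\item[(iii)] If $\beta>1-\zeta$, then $D^*(\gamma)\sim D^G(\gamma)\sim2\log\gamma/(m\mu^2)$.
\end{enumerate}
Thus all three domains survive, with the same boundaries, when the noise is unknown and dependent.
Only the constant in the logarithmic domain is affected.
By (ii) with $\mu$ large, the ratio $D^*(\gamma)/D^G(\gamma)$ comes arbitrarily close to 2, so the factor 2 in Corollary \ref{cor} cannot be lowered.
Statements (ii) and (iii) show that both ends of (\ref{main}) are attained even by $D^G(\gamma)$.

The gain over union bounds can be large.
If $m\sim\sqrt N$ and $\gamma=N$, then $D^*(\gamma)$ is of order $\log\log N$ by (\ref{main}) and (\ref{sparse}).
The scan over all sets of $m$ streams, calibrated by a union bound, is also valid under (\ref{noise}), but needs a window of order $\log N$.

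\section{Shifts of unknown signs}

When the directions of the shifts are unknown, the class is \emph{sign-invariant}: changing the signs of any coordinates of $\theta\in\Theta$ gives another element of $\Theta$.
Linear scores are then replaced by products of independent-in-time blocks of data, in the martingale sense of (\ref{noise}).

\begin{thm}\label{thm4}
Let $\Theta$ be sign-invariant, $\epsilon>0$ and $\gamma^\epsilon>4$.
There is a rule of the form {\rm(\ref{TW})} with $\ARL(T_W)\ge\gamma$ and
$$\sup_{\theta\in\Theta}D(T_W,\theta)\le\frac{35(1+\epsilon)s_\gamma+2\log^*R^2+20}{1-4\gamma^{-\epsilon}}.$$
\end{thm}

Together with Theorem \ref{thm1}(a), this again determines the delay up to a universal factor and an iterated logarithm.
We have not optimized the constants.
We do not know whether such a bound holds for classes that are neither nonnegative nor sign-invariant.
Nor do we know whether Theorem \ref{thm3} remains true when the noise is required to be i.i.d.\ over time.

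\section{Proof of Theorem \ref{thm1}}

The choice of change-point in the following lemma is a standard device, see Lai \cite{Lai95}.

\begin{lem}\label{lem1}
Let $P$ and $Q_\theta$ be distributions of $(X_1,\ldots,X_k)$ under which $(X_t)$ and $(X_t-\theta)$, respectively, are admissible.
Let $\pi$ be a probability measure on a compact set $\Theta$, let $Q=\int Q_\theta\,\pi(d\theta)\ll P$, and let $V=\int(dQ/dP)^2dP$.
If $\ARL(T)\ge\gamma$, then
$$\sup_{\theta\in\Theta}D(T,\theta)\ge(k+1)\big[1-(kV/\gamma)^{1/2}\big].$$
If $P$ and $Q_\theta$ have i.i.d.\ {\rm N}$(0,I)$ noise, the same holds for $\ARL^G$ and $D^G$.
\end{lem}

\begin{proof}
Since $V\ge1$ we may assume that $k<\gamma$.
Let the pre-change data consist of independent blocks with distribution $P$.
There is an $i\ge0$ with $P_\infty\{T>ik\}>0$ and
\begin{equation}\label{block}
P_\infty\{T\le(i+1)k\,|\,T>ik\}\le k/\gamma,
\end{equation}
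for otherwise $E_\infty T\le k\sum_{i\ge0}P_\infty\{T>ik\}<k\sum_{i\ge0}(1-k/\gamma)^i=\gamma$.
Let $\nu=ik+1$.
Draw the next block from $Q_\theta$, independently of the past, and continue with Gaussian noise.
By (\ref{block}) and the Cauchy--Schwarz inequality, the $\pi$-average of $P_\nu\{T<\nu+k\,|\,T\ge\nu\}$ is at most $(kV/\gamma)^{1/2}$.
On the event $T\ge\nu+k$ the delay is at least $k+1$.
\end{proof}

For (a), let $k=\lfloor(1-\epsilon)s_\gamma\rfloor$.
The claim is trivial if $k=0$.
Otherwise take Gaussian noise and the minimizer $\pi$ in (\ref{Lambda}) at $s=k$.
Then $V=e^{\Lambda(k)}\le\gamma^{1-\epsilon}$ by (\ref{super}), and Lemma \ref{lem1} applies.

For (b), let $p=(1+e^{\mu^2/2})^{-1}$.
Under $P$ let all entries be independent copies of $\mu(B-p)/(1-p)$, where $B$ is Bernoulli$(p)$.
The Kearns--Saul inequality \cite{KS98,BK13} states that
$$Ee^{v(B-p)}\le\exp\Big\{\frac{(1-2p)v^2}{4\log[(1-p)/p]}\Big\},\qquad v\in\bR.$$
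As $\log[(1-p)/p]=\mu^2/2$ and $1-2p\le(1-p)^2$, the noise is admissible.
Under $Q_\theta$ let the affected streams be identically $\mu$, and let the others be as under $P$.
Two patterns have $\ip{\theta}{\theta'}/\mu^2$ affected streams in common, so
$$\int\frac{dQ_\theta}{dP}\frac{dQ_{\theta'}}{dP}\,dP=p^{-k\ip{\theta}{\theta'}/\mu^2}=e^{k\ip{\theta}{\theta'}/c(\mu)}.$$
With $k=\lfloor(1-\epsilon)c(\mu)s_\gamma\rfloor\le2s_\gamma$ and the best $\pi$, we again have $V\le\gamma^{1-\epsilon}$, and (b) follows.

\section{Proof of Theorem \ref{thm2}}

Lemmas \ref{lem2}--\ref{lem4} are also used for Theorem \ref{thm4}, so we treat two cases together.
In Case I, $\Theta\subset[0,\infty)^N$ and $\cI$ is the set of all multi-indices $\alpha=(\alpha_1,\ldots,\alpha_N)$.
In Case II, $\Theta$ is sign-invariant and $\cI$ is the set of multi-indices with even entries.
In both cases $\theta^\alpha=\prod_n\theta_n^{\alpha_n}\ge0$ for $\theta\in\Theta$ and $\alpha\in\cI$.
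We write $|\alpha|=\sum_n\alpha_n$ and $\alpha!=\prod_n\alpha_n!$.

Let $\cF_s$ be the set of power series $F(\theta)=\sum_{\alpha\in\cI}c_\alpha\theta^\alpha$ with all $c_\alpha\ge0$ and
$$\|F\|_s^2:=\sum_\alpha c_\alpha^2\,\alpha!\,s^{-|\alpha|}\le1.$$
By the Cauchy--Schwarz inequality, for $F\in\cF_s$ and $\theta\in\Theta$,
\begin{equation}\label{CS}
\sum_{|\alpha|=j}c_\alpha\theta^\alpha\le\Big[\frac{(sR^2)^j}{j!}\Big]^{1/2},\qquad F(\theta)^2\le e^{sR^2}.
\end{equation}
The next lemma is a standard Hilbert space duality.
Similar certificates appear in \cite[Section 3.2]{ZW26}.

\begin{lem}\label{lem2}
$e^{\Lambda(s)}=\max_{F\in\cF_s}\min_{\theta\in\Theta}F(\theta)^2$.
\end{lem}

\begin{proof}
The double integral in (\ref{Lambda}) equals $\sum_\alpha s^{|\alpha|}(\int\theta^\alpha d\pi)^2/\alpha!$, summed over all multi-indices.
For $F\in\cF_s$ this is at least $(\int F\,d\pi)^2$, which gives one inequality.
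Conversely let $\pi$ be a minimizer, chosen sign-invariant in Case II by convexity.
Differentiating in the direction $\delta_\theta-\pi$ shows that $\int e^{s\ip{\theta}{\theta'}}\pi(d\theta')\ge e^{\Lambda(s)}$ for every $\theta\in\Theta$.
The series $F(\theta)=e^{-\Lambda(s)/2}\int e^{s\ip{\theta}{\theta'}}\pi(d\theta')$ belongs to $\cF_s$ and attains the bound.
\end{proof}

Let $E^\theta$ denote expectation when $X_t=\theta+\xi_t$ for all $t$.
Every inequality involving $E^0$ or $E^\theta$ is understood to hold for all admissible noise.
Note that given an initial segment of an admissible sequence, the remainder is almost surely admissible.

Fix $0<\eta\le1$.
In the space $C(\Theta)$ of continuous functions with the supremum norm, let
$$\cA_s=\{g:\ e^{g}\le F^2\mbox{ on }\Theta\mbox{ for some }F\in\cF_s\}.$$
Say that a positive Borel statistic $W(X_1,\ldots,X_k)$ \emph{attains} $g\in C(\Theta)$ if
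$$E^0W\le1,\qquad E^\theta W^{-\eta}\le e^{-\eta g(\theta)}\quad\mbox{for all }\theta\in\Theta.$$
Let $\cB_k$ be the closure of the set of functions attained with $k$ observations.
It contains $0$, and with any element it contains all smaller functions.
It is convex, by H\"older's inequality applied to $W_1^aW_2^{1-a}$.
If $g\in\cB_k$, then $g-\delta$ is attained for every $\delta>0$.
By (\ref{CS}),
\begin{equation}\label{base}
\cA_s-sR^2\subset\cB_0.
\end{equation}

Finally, let $K_s(\theta,\theta')=\sum_{\alpha\in\cI}s^{|\alpha|}\theta^\alpha\theta'^\alpha/\alpha!$ and $d_s=s\,\partial_s\log K_s$.
Explicitly,
$$d_s(\theta,\theta')=\begin{cases}s\ip{\theta}{\theta'}&\mbox{in Case I},\\ \sum_ns\theta_n\theta_n'\tanh(s\theta_n\theta_n')&\mbox{in Case II}.\end{cases}$$
The following lemma is the main step.
It exchanges observations for a decrease in $s$.

\begin{lem}\label{lem3}
Let $0<s'<s$ and $\ell\ge1$.
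Suppose that for every probability measure $\omega$ on $\Theta$ there are a Borel function $h_\omega$ of $\ell$ observations and a function $v_\omega\in C(\Theta)$ such that
\begin{gather}
E^0e^{h_\omega}\le1,\qquad E^\theta e^{-\eta h_\omega}\le e^{-\eta v_\omega(\theta)}\quad(\theta\in\Theta),\label{ha}\\
\int v_\omega\,d\omega\ge\log(s/s')\iint d_s\,d\omega\,d\omega.\label{hb}
\end{gather}
Suppose also that $\sup_\omega\|v_\omega\|_\infty<\infty$, and that $\sup_\omega|h_\omega(x)|<\infty$ for each $x$.
If $\cA_{s'}-c\subset\cB_k$ for a constant $c$, then $\cA_s-c\subset\cB_{k+\ell}$.
\end{lem}

\begin{proof}
Suppose that $g_0\in\cA_s$ and $g_0-c\notin\cB_{k+\ell}$.
By the Hahn--Banach theorem there is a nonzero finite signed measure $\pi$ on $\Theta$ such that
\begin{equation}\label{sep}
\int(g_0-c)\,d\pi>\sup_{g\in\cB_{k+\ell}}\int g\,d\pi.
\end{equation}
Since $\cB_{k+\ell}$ contains all nonpositive functions, $\pi$ is nonnegative, and we normalize it to be a probability measure.
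We contradict (\ref{sep}) in four steps.

\smallskip
\emph{Step 1: the best series for $\pi$.}
There is an $F=\sum c_\alpha\theta^\alpha$ maximizing $\int\log F\,d\pi$ over $\cF_s$.
Indeed a maximizing sequence has a subsequence along which every coefficient converges.
By (\ref{CS}) this subsequence is bounded and converges uniformly on $\Theta$, and Fatou's lemma shows that the limit is a maximizer.
The maximum is nonnegative because $1\in\cF_s$.
Hence $F>0$ almost everywhere under $\pi$, and $\|F\|_s=1$.

For $\alpha\in\cI$, compare $F$ with $(F+\tau\theta^\alpha)/\|F+\tau\theta^\alpha\|_s$ and let $\tau\downarrow0$.
By monotone convergence,
$$b_\alpha:=\int\frac{\theta^\alpha}{F(\theta)}\,\pi(d\theta)\le c_\alpha\,\alpha!\,s^{-|\alpha|}.$$
On multiplying by $c_\alpha$ and summing, both sides become 1.
So equality holds when $c_\alpha>0$, and it holds trivially when $c_\alpha=0$.
(This is the familiar optimality condition for a log-optimal portfolio.)
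In particular $F\ge c_0=b_0>0$ on $\Theta$.

\smallskip
\emph{Step 2: an identity for the mean degree.}
For those $\alpha$ with $c_\alpha>0$, define
$$q_\alpha(\theta)=\frac{c_\alpha\theta^\alpha}{F(\theta)},\qquad w_\alpha=\int q_\alpha\,d\pi=c_\alpha^2\,\alpha!\,s^{-|\alpha|},\qquad\omega_\alpha(d\theta)=\frac{q_\alpha(\theta)\pi(d\theta)}{w_\alpha}.$$
Then $\sum_\alpha q_\alpha(\theta)=1$, $\sum_\alpha w_\alpha=1$, and each $\omega_\alpha$ is a probability measure.
Moreover
$$w_\alpha\,\omega_\alpha(d\theta)\,\omega_\alpha(d\theta')=\frac{s^{|\alpha|}\theta^\alpha\theta'^\alpha}{\alpha!}\,\frac{\pi(d\theta)\pi(d\theta')}{F(\theta)F(\theta')}.$$
The right-hand side vanishes for the omitted $\alpha\in\cI$, since they have $b_\alpha=0$.
As $d_sK_s=\sum_\alpha|\alpha|s^{|\alpha|}\theta^\alpha\theta'^\alpha/\alpha!$, we obtain
\begin{equation}\label{degree}
\sum_\alpha w_\alpha\iint d_s\,d\omega_\alpha\,d\omega_\alpha=\iint\frac{d_s(\theta,\theta')K_s(\theta,\theta')}{F(\theta)F(\theta')}\,\pi(d\theta)\pi(d\theta')=\sum_\alpha w_\alpha|\alpha|.
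\end{equation}
Write $h_\alpha$ and $v_\alpha$ for the functions associated with $\omega_\alpha$, and put
$$g(\theta)=2\log F(\theta)+\sum_\alpha q_\alpha(\theta)\big[v_\alpha(\theta)-|\alpha|\log(s/s')\big].$$
The series converges uniformly by (\ref{CS}), so $g\in C(\Theta)$.
By (\ref{hb}), (\ref{degree}) and the choice of $F$,
\begin{equation}\label{gain}
\int g\,d\pi\ge2\int\log F\,d\pi\ge\int g_0\,d\pi.
\end{equation}

\smallskip
\emph{Step 3: updating the series.}
Let $X$ denote the first $\ell$ observations.
For each possible value $x$ of $X$ let
$$F_x(\theta)=\sum_\alpha c_\alpha(s'/s)^{|\alpha|/2}e^{h_\alpha(x)/2}\theta^\alpha,\qquad Z(x)=\|F_x\|_{s'}^2=\sum_\alpha w_\alpha e^{h_\alpha(x)}.$$
Then $0<Z(x)<\infty$, and $E^0Z(X)\le1$ by (\ref{ha}).
Jensen's inequality with weights $q_\alpha(\theta)$ gives
$$2\log F_x(\theta)\ge g(\theta)+\sum_\alpha q_\alpha(\theta)[h_\alpha(x)-v_\alpha(\theta)].$$
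By a second application of Jensen's inequality, and (\ref{ha}),
\begin{equation}\label{neg}
E^\theta F_X(\theta)^{-2\eta}\le e^{-\eta g(\theta)}\sum_\alpha q_\alpha(\theta)\,E^\theta e^{-\eta[h_\alpha(X)-v_\alpha(\theta)]}\le e^{-\eta g(\theta)}.
\end{equation}

\smallskip
\emph{Step 4: the remaining $k$ observations.}
The function $f_x=2\log F_x-\log Z(x)$ belongs to $\cA_{s'}$.
Fix $\delta>0$ and a countable dense subset $\{f^{(i)}\}$ of $\cA_{s'}$.
By assumption there are statistics $W_i$ of $k$ observations attaining $f^{(i)}-c-\delta$.
Let $i(x)$ be the first $i$ with $\|f^{(i)}-f_x\|_\infty\le\delta$, which is a Borel function of $x$.
With $Y$ denoting the last $k$ observations, set
$$W=Z(X)\,W_{i(X)}(Y).$$
Conditioning on $X$ gives $E^0W\le E^0Z(X)\le1$ and, by (\ref{neg}),
$$E^\theta W^{-\eta}\le e^{\eta(c+2\delta)}E^\theta\big[Z(X)^{-\eta}e^{-\eta f_X(\theta)}\big]=e^{\eta(c+2\delta)}E^\theta F_X(\theta)^{-2\eta}\le e^{-\eta[g(\theta)-c-2\delta]}.$$
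As $\delta$ is arbitrary, $g-c\in\cB_{k+\ell}$.
By (\ref{gain}) this contradicts (\ref{sep}).
\end{proof}

\begin{lem}\label{lem4}
If $x_0>0$ and $x_{i+1}=x_ie^{-1/x_i}$, then the first index $i$ with $x_i\le R^{-2}$ is at most $x_0+\log^+x_0+\log^*R^2$.
\end{lem}

\begin{proof}
Since $xe^{-1/x}\le x-1+1/(2x)$, the quantity $x_i+\log x_i$ decreases by at least 1 at each step.
It exceeds 1 while $x_i>1$, so $x_j\le1$ for some $j\le x_0+\log^+x_0$.
For $i\ge j$ we have $1/x_{i+1}\ge\exp(1/x_i)$.
Hence $1/x_{j+i}\ge e_i$ for all $i\ge0$.
\end{proof}

We now prove Theorem \ref{thm2}.
Take $\eta=\epsilon$ and $\ell=1$.
For a probability measure $\omega$ with mean $\bar\theta$, let $u=\bar\theta/(1+\epsilon)$ and
$$h_\omega(x)=\ip{u}{x}-|u|^2/2,\qquad v_\omega(\theta)=\ip{u}{\theta}-(1+\epsilon)|u|^2/2.$$
Then (\ref{ha}) follows from (\ref{noise}).
Since
$$\int v_\omega\,d\omega=\frac{|\bar\theta|^2}{2(1+\epsilon)},\qquad\iint d_s\,d\omega\,d\omega=s|\bar\theta|^2,$$
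condition (\ref{hb}) holds when $\log(s/s')=1/[2(1+\epsilon)s]$.
Thus Lemma \ref{lem3} applies to consecutive terms of the sequence $s_i=x_i/[2(1+\epsilon)]$, which starts at $s_0=(1+\epsilon)s_\gamma$ and has $s_kR^2\le\frac12$.
Here $k\ge1$ because $s_0R^2\ge\log\gamma>\frac12$, and Lemma \ref{lem4} gives the upper bound on $k$.

Starting from (\ref{base}) at $s_k$ and applying Lemma \ref{lem3} $k$ times, we get $\cA_{s_0}-\frac12\subset\cB_k$.
By Lemma \ref{lem2} and (\ref{super}), $\cA_{s_0}$ contains the constant $(1+\epsilon)\log\gamma$.
As $\frac12<\log2$, some $W$ attains the constant $\log(\gamma^{1+\epsilon}/2)$.
By Markov's inequality, under any $\theta\in\Theta$,
\begin{equation}\label{miss}
P\{W<2\gamma\}\le(2\gamma)^\eta E^\theta W^{-\eta}\le4\gamma^{-\epsilon\eta}.
\end{equation}

When there is no change, each window raises an alarm with probability at most $1/(2\gamma)$.
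Therefore
\begin{equation}\label{false}
P_\infty\{T_W\le t\}\le t/(2\gamma)\quad\mbox{for all } t\ge0,
\end{equation}
and integrating gives $E_\infty T_W\ge\gamma$.
After the change, each of the successive disjoint windows starting at $\nu$ fails with conditional probability at most $4\gamma^{-\epsilon\eta}$, given the past.
Hence $D(T_W,\theta)\le k/(1-4\gamma^{-\epsilon\eta})$, and Theorem \ref{thm2} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
For $1\le j\le J$, let $\Theta_j$ be the set of $\theta\in[0,\infty)^N$ with $|\theta|\le R$ and $D^G(T,\theta)\le j$.
It is compact, since $D^G(T,\cdot)$ is a supremum of sums of nonnegative continuous functions.
If it is nonempty, Lemma \ref{lem1} with $k=j$ shows that its overlap function satisfies
$$\Lambda(j)\ge\log\gamma-3\log(j+1)\ge[1-o(1)]\log(J\gamma).$$
Hence $0\notin\Theta_j$, and $s_{J\gamma}\le[1+o(1)]j$ by (\ref{super}).
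Apply Theorem \ref{thm2} to $\Theta_j$, with $J\gamma$ in place of $\gamma$ and $\epsilon=(\log\gamma)^{-1/3}$.
Let $T'$ be the minimum of the resulting rules.
By a union bound $T'$ satisfies (\ref{false}), so $\ARL(T')\ge\gamma$, and the delay bound follows from Theorem \ref{thm2}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

We first bound the overlap function of a class built from blocks.

\begin{lem}\label{lem5}
Let $\Theta\subset[0,\infty)^n$, and let $F\in\cF_s$ satisfy $F(0)=0$ and $F\ge A>0$ on $\Theta$.
Let $\Theta'$ consist of the vectors made of $B$ blocks, each in $\Theta\cup\{0\}$, at least $pB>0$ of which are in $\Theta$.
If $pA^2\le2$, then the overlap function of $\Theta'$ at $s$ is at least $0.4Bp^2A^2$.
\end{lem}

\begin{proof}
Let $\tau=pA/2$ and $G=\prod_{b=1}^B[1+\tau F(\theta^{(b)})]$, where $\theta^{(b)}$ is the $b$th block.
The norm is multiplicative over disjoint sets of variables, so $\|G\|_s^2\le(1+\tau^2)^B$.
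Since $\tau A\le1$, we have $\log G\ge pB\tau A\log2$ on $\Theta'$.
Lemma \ref{lem2} applied to $G/\|G\|_s$ gives the lower bound $Bp^2A^2(\log2-\frac14)$.
\end{proof}

Let $\mu=2^{-1/2}$.
The observations in our construction are $X_t=\mu y_t$, with $y_t$ a vector of signs.
Let $U$ be the uniform distribution on $\{-1,1\}^n$.
We use two facts.

First, for $\sigma\in\{0,1\}^n$ let $U_\sigma$ set the coordinates with $\sigma_i=1$ equal to 1, and make the others independent fair signs.
Under $U_\sigma$ the vector $\mu(y-\sigma)$ satisfies (\ref{noise}).

Second, if $y$ has mean zero and density at most 2 with respect to $U$, then $\mu y$ satisfies (\ref{noise}).
Indeed with $Y=\mu\ip{u}{y}$,
\begin{equation}\label{dens}
Ee^Y=1+E(e^Y-1-Y)\le1+2(E_Ue^Y-1)\le(E_Ue^Y)^2\le e^{\mu^2|u|^2}.
\end{equation}

\begin{lem}\label{lem6}
Let $n_0=200$ and $n_{k+1}=n_k2^{12n_k^2}$.
For each $k\ge0$ there are a set $\Sigma_k\subset\{0,1\}^{n_k}$, a prior $\pi_k$ on it, a number $\phi_k\ge25$, and distributions $P_k$ and $Q_{k,\sigma}$ $(\sigma\in\Sigma_k)$ of $k$ sign vectors of length $n_k$, with the following properties.
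\begin{enumerate}
\item[{\rm(a)}] $(\mu y_t)$ is admissible under $P_k$, and $(\mu(y_t-\sigma))$ is admissible under $Q_{k,\sigma}$.
\item[{\rm(b)}] $P_k$ gives every point a mass of at least $4^{-kn_k}$.
\item[{\rm(c)}] The overlap function of $\mu\Sigma_k$ satisfies $\Lambda(\frac14)\ge\phi_k$, and $e^{\phi_k/2}\ge600n_k$.
\item[{\rm(d)}] With $Q_k=\int Q_{k,\sigma}\pi_k(d\sigma)$ and $L_k=dQ_k/dP_k$, we have $\int L_k^2\,dP_k\le e^{\phi_k/10}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=0$ there are no observations, and we take $\Sigma_0=\{(1,\ldots,1)\}$ and $\phi_0=25$.
Given level $k$, write $n=n_k$, $\phi=\phi_k$ and $L=L_k$, and note that $k\le n$ and $\phi\le\Lambda(\frac14)\le n/8$.
Put
$$p=2^{-4n^2},\qquad B=p^{-3},\qquad\phi_{k+1}=e^\phi/(10p).$$
Let $\Sigma_{k+1}$ consist of the vectors made of $B$ blocks in $\Sigma_k\cup\{0\}$, at least $pB$ of them nonzero.

To prove (c), take $F\in\cF_{1/4}$ with $F\ge e^{\phi/2}$ on $\mu\Sigma_k$, by Lemma \ref{lem2}.
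As $F(0)\le1$, Lemma \ref{lem5} applies to $F-F(0)$ with $A=e^{\phi/2}/2$, and gives the lower bound $\phi_{k+1}$.
Also $\phi_{k+1}\ge1/p\ge2\log(600np^{-3})$.

Next we define the distributions of one block over $k+1$ time steps.
A zero block has distribution $P_k\otimes U$, and a block with pattern $\sigma\in\Sigma_k$ has distribution $Q_{k,\sigma}\otimes U_\sigma$.
The distributions $Q_{k+1,\cdot}$ are the products of these over the blocks, and they satisfy (a).

Let $\widetilde Q$ be the distribution of a block whose pattern is drawn from $(1-p)\delta_0+p\pi_k$.
Its first $k$ observations have density $1-p+pL$ with respect to $P_k$.
Given them, the last observation has a density $q=1-r+rf$ with respect to $U$.
Here $f\le2^n$ is the density of a mixture of the $U_\sigma$, and by (b),
$$r=\frac{pL}{1-p+pL}\le2p\,4^{kn}\le2^{-n-2}.$$
The mean $a$ of the density $q$ lies in $[0,r]^n$.
Define $\widetilde q(y)=q(y)-\ip{a}{y}$.
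Then $|\widetilde q-1|\le r2^n+rn\le\frac12$, and $\widetilde q$ is a probability density with mean zero.
Let $\widetilde P$ be $P_k$ followed by one observation with conditional density $\widetilde q$, and let $P_{k+1}=\widetilde P^{\otimes B}$.
Property (a) follows from (\ref{dens}), and (b) from $\widetilde q\ge\frac12$.

It remains to prove (d).
We have
$$E_U(q^2/\widetilde q)=1+E_U(\ip{a}{y}^2/\widetilde q)\le1+2nr^2.$$
Since $(1-p+pL)r=pL$, it follows that
$$\int\Big(\frac{d\widetilde Q}{d\widetilde P}\Big)^2d\widetilde P\le\int\big[(1-p+pL)^2+2np^2L^2\big]dP_k\le1+3np^2e^{\phi/10}.$$
Let $\pi_{k+1}$ be $[(1-p)\delta_0+p\pi_k]^{\otimes B}$ conditioned on $\Sigma_{k+1}$.
The conditioning event has probability at least $\frac12$, because an integer mean of a binomial distribution is a median.
Thus $Q_{k+1}\le2\widetilde Q^{\otimes B}$, and by (c),
$$\log\int L_{k+1}^2\,dP_{k+1}\le\log4+\frac{3ne^{\phi/10}}p=\log4+30ne^{-9\phi/10}\phi_{k+1}\le\frac{\phi_{k+1}}{10}.\qedhere$$
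\end{proof}

Let $k$ be the largest index with $n_k\le\log N$.
We have $n_0^3\le e_4$ and $\log(n_{i+1}^3)\le n_i^3$, so $n_i\le e_{i+4}$ for all $i$.
Since $\log N<n_{k+1}$, this gives $k\ge\log^*N-6$.

Let $M=\lceil(\log\gamma)/\phi_k\rceil$.
As $25\le\phi_k\le\log N\le\log\gamma\le N/\log N$, we have $M\phi_k\le2\log\gamma$ and $Mn_k\le N$.
Let $\Theta$ be the product of $M$ copies of $\mu\Sigma_k$, padded with unaffected streams.
Apply Lemma \ref{lem1} to the product distributions and the product prior, with zero noise in the padding.
By (d), $V\le\gamma^{1/5}$, so for large $N$,
$$D^*(\gamma)\ge(k+1)\big(1-k^{1/2}\gamma^{-2/5}\big)\ge k\ge\log^*N-6.$$

Multiplying the series of the $M$ copies and using Lemma \ref{lem2} gives $\Lambda(\frac14)\ge\log\gamma$, that is $s_\gamma\le\frac14$.
Theorem \ref{thm2} with $\epsilon=\frac13$ has $x_0\le\frac89$ and $R^2\le N$.
It yields $D^*(\gamma)\le\log^*N+1$ for large $N$.

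Finally suppose that the noise is i.i.d.\ N$(0,I)$.
By sufficiency of the sample mean, we can use independent randomization to turn each $X_t$ into $K$ independent N$(EX_t/\sqrt K,I)$ vectors, for any $K$.
The class $\Theta/\sqrt K$ has $s_\gamma\le K/4$.
Its window in Theorem \ref{thm2}, with $\epsilon=\frac13$, is at most $\frac89K+\log K+\log^*N$, which is below $K$ when $K$ is large.
So $W$ can be evaluated from the single observation $X_t$.
Stopping when it reaches $2\gamma$ shows that $D^G(\gamma)\le(1-4\gamma^{-1/9})^{-1}\le1+5\gamma^{-1/9}$.

\section{Proof of Theorem \ref{thm4}}

We use Case II of Section 7, with $\eta=1$.
Given $s$, let $m=\lceil s\rceil$ and $\ell=2m$, and put
$$S=m^{-1/2}\sum_{t=1}^mX_t,\qquad S'=m^{-1/2}\sum_{t=m+1}^{2m}X_t,\qquad z=\sqrt m\,\theta.$$
The two-term sequence $(S-z,S'-z)$ is admissible.
Let $G\sim{\rm N}(z,I)$ be independent of the data, and let $|a_n|<1$ for all $n$.
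Applying (\ref{noise}) first to $S'$ and then to $S$,
\begin{align}
E^\theta\exp\Big(\sum_na_nS_nS_n'\Big)&\le E^\theta\exp\sum_n\big(a_nz_nS_n+\tfrac12a_n^2S_n^2\big)=E^\theta\exp\Big(\sum_na_nG_nS_n\Big)\notag\\
&\le E\exp\sum_n\big(a_nz_nG_n+\tfrac12a_n^2G_n^2\big)\notag\\
&=\prod_n(1-a_n^2)^{-1/2}\exp\Big(\frac{a_nz_n^2}{1-a_n}\Big).\label{quad}
\end{align}

For a probability measure $\omega$, let $\tau_n=\int\theta_n^2\,d\omega$ and $a_n=\frac13\min(m\tau_n,1)$.
Define
$$h_\omega=\sum_n\big[a_nS_nS_n'+\tfrac12\log(1-a_n^2)\big],\qquad v_\omega(\theta)=\sum_n\big(\tfrac34a_nm\theta_n^2-\tfrac98a_n^2\big).$$
The first part of (\ref{ha}) is (\ref{quad}) with $z=0$.
The second part follows from (\ref{quad}) with $-a_n$ in place of $a_n$, because $(1+a_n)^{-1}\ge\frac34$ and $-\log(1-a_n^2)\le\frac98a_n^2$.

Let $\psi(y)=\min(y,y^2)$ for $y\ge0$.
As $y\tanh y\le\min(|y|,y^2)$ and $(\int|\theta_n|\,d\omega)^2\le\tau_n$, we have $\iint d_s\,d\omega\,d\omega\le\sum_n\psi(s\tau_n)$.
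On the other hand, since $m\ge s$,
$$\int v_\omega\,d\omega\ge\frac18\sum_n\psi(m\tau_n)\ge\frac m{8s}\sum_n\psi(s\tau_n).$$
Thus Lemma \ref{lem3} applies with $s'=s\exp[-\lceil s\rceil/(8s)]$, at a cost of $2\lceil s\rceil$ observations.

Iterate from $s_0=(1+\epsilon)s_\gamma$.
While $s_i>1$, a step costs at most $4s_i$ observations and $s_{i+1}\le e^{-1/8}s_i$.
These steps cost at most $4s_0/(1-e^{-1/8})\le35s_0$ in total.
Afterwards each step costs two observations, and $x_i=8s_i\le8$ follows the recursion of Lemma \ref{lem4}.
At most $10+\log^*R^2$ further steps bring $s_iR^2$ down to $\frac18$ or less.

Hence $\cA_{s_0}-\frac12\subset\cB_k$ for some $k\le35s_0+2\log^*R^2+20$.
The proof is completed by (\ref{miss}) and the argument following it, with $\eta=1$.

\appendix
\section{Calculations for Section 4}

Let $A^2=e^{s\mu^2}-1$.
Under the uniform prior on patterns with exactly $m$ affected streams, the number of common streams is hypergeometric.
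Its moment generating function is at most that of Binomial$(m,m/N)$, by Hoeffding \cite[Theorem 4]{Hoe63}.
Hence $\Lambda(s)\le m^2A^2/N$.
Conversely apply Lemma \ref{lem5} with $n=1$, $B=N$, $p=m/N$ and $F(y)=(e^{s\mu y}-1)/A$.
This gives $\Lambda(s)\ge0.4m^2A^2/N$ whenever $mA^2\le2N$.
The two bounds imply (\ref{sparse}).

\smallskip
(i) By (\ref{sparse}), $s_\gamma=O(N^{2\beta+\zeta-1})$ is polynomially small.
In (\ref{rec}), with $\epsilon=1$, we then have $x_1\le e^{-1/x_0}\le R^{-2}$ for large $N$.
Thus $k=1$ and $D^*(\gamma)\to1$.

\smallskip
(ii) The statements on $s_\gamma$ and $D^*(\gamma)$ follow from (\ref{sparse}) and Theorems \ref{thm1} and \ref{thm2}.
For the upper bound on $D^G(\gamma)$, let $r=2\beta+\zeta-1$ and $k=\lceil(1+\delta)s_\gamma\rceil$.
Count the streams whose sum over the last $k$ observations exceeds $2\mu k$.
Before the change the count has mean $\lambda=N^{1-2(1+\delta)r+o(1)}$.
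A change in $m$ streams, which is the least favorable case, raises the mean by $\Delta=N^{1-\beta-(1+\delta)r/2+o(1)}$.
If $\beta<\frac{3(1-\zeta)}4$ and $\delta>0$ is small, then $\min(\Delta,\Delta^2/\lambda)/\log\gamma\to\infty$.

Stop when the count exceeds $\lambda+\Delta/2$.
By Bernstein's inequality the false alarm probability of a window is eventually below $1/(2\gamma)$.
By Chebyshev's inequality a post-change window fails with probability $o(1)$.
Hence $D^G(\gamma)\le[1+o(1)]k$, and $\delta$ is arbitrary.

\smallskip
(iii) The average of $\exp(s\mu\sum_{n\in H}\theta_n-s\mu^2m/2)$ over all sets $H$ of size $m$ belongs to $\cF_s$.
By Lemma \ref{lem2}, and by taking a point mass in (\ref{Lambda}),
$$s\mu^2m-2m\log N\le\Lambda(s)\le s\mu^2m.$$
Since $m\log N=o(\log\gamma)$, we get $s_\gamma\sim\log\gamma/(m\mu^2)$, and (\ref{main}) gives the upper bound.

For the lower bound, fix one pattern with $m$ affected streams and let $k=\lfloor(2-\delta)s_\gamma\rfloor$.
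By the Neyman--Pearson lemma, a Gaussian test of size $k/\gamma$ based on $k$ observations has power $o(1)$ against this pattern.
Choosing $\nu$ as in (\ref{block}) gives $D^G(\gamma)\ge[1-o(1)]k$.

\end{document}
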